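\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ve}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title[A short proof of Sun's congruence]{A short proof of Sun's congruence for binomial coefficients and real quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B65; Secondary 11A07, 11B39, 11R11}

\begin{abstract}
For a real quadratic field of discriminant $d$ and an odd prime $p\nmid d$, Z.-W.~Sun expressed the products $\prod_{0<c<d,\,(\frac dc)=\pm1}\binom{p-1}{\fl{pc/d}}$ modulo $p^2$ through the class number and the fundamental unit. We give a short proof of his theorem. Summing a geometric series gives the Fermat quotient of $1-z$ for a root of unity $z$. Beyond this we need only the value of the quadratic Gauss sum and Dirichlet's class number formula.
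\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$. For every positive integer $m$ prime to $p$, a congruence of A.~Granville \cite[(1.15)]{G} reads
\[
\prod_{0<c<m}\binom{p-1}{\fl{pc/m}}\equiv(-1)^{(m-1)(p-1)/2}(m^p-m+1)\pmod{p^2}.
\]
Z.-W.~Sun treated the half range $0<c<m/2$ in \cite{S1}. He then found in \cite{S2} that the class number of a real quadratic field appears when $c$ is restricted by the character of that field. The purpose of this note is to give a simpler proof of the latter result.

We write $u_n(A,B)$ for the Lucas sequence with $u_0=0$, $u_1=1$ and $u_{n+1}=Au_n-Bu_{n-1}$, so that $(x-y)u_n(x+y,xy)=x^n-y^n$. The symbol $[P]$ is $1$ or $0$ according as $P$ is true or false, and $\varphi$ and $\mu$ are the functions of Euler and M\"obius.

\begin{theorem}[{Sun \cite[Theorem 1.1]{S2}}]\label{main}
Suppose that a real quadratic field has class number $h$ and discriminant $d=2^\alpha p_1\cdots p_r$, with $\alpha\in\{0,2,3\}$ and distinct odd primes $p_i$. Write its fundamental unit as $\ve=(a+b\sqrt d)/2>1$ with $a,b\in\Z$, denote the norm of $\ve$ by $N$, and let $\chi=(\frac d\cdot)$ be the Kronecker symbol. If $p\nmid d$ and $\rho\in\{1,-1\}$, then
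\begin{equation}\label{sun}
\begin{split}
\prod_{\substack{0<c<d\\ \chi(c)=\rho}}\binom{p-1}{\fl{pc/d}}
\equiv{}&1+\frac{\varphi(d)}2\bigg((\alpha+[\alpha>0])(2^{p-1}-1)+\sum_{i=1}^r\frac{p_i^p-p_i}{p_i-1}\bigg)\\
&+\frac\rho2\,\chi(p)^{[N=1]}\,u_{p-\chi(p)}(a,N)\,bdh\pmod{p^2}.
\end{split}
\end{equation}
\end{theorem}

\begin{example}
For $\Q(\sqrt3)$ we have $d=12$, $h=1$, $\ve=(4+\sqrt{12})/2$ and $N=1$. Take $p=5$, so that $\chi(p)=-1$ and $u_6(4,1)=780$. The right side of \eqref{sun} is $331-4680\rho\equiv6-5\rho\pmod{25}$. The left side is $1$ for $\rho=1$ and $36$ for $\rho=-1$.
\end{example}

The proof in \cite{S2}, the only earlier one we know, passes through two products over $0<c<d/2$ and determines their signs. It draws on Theorem 1.1 of \cite{S1}, on congruences for Bernoulli polynomials, and on a theorem of H.~C.~Williams \cite[Theorem 3.1]{W}, which supplies the whole class number term. We use none of these. Over the full range $0<c<d$ the signs cancel in pairs, and \eqref{sun} reduces to the two congruences below. We derive both from one elementary formula, Theorem \ref{key}.

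Put $H_n=\sum_{0<k\le n}1/k$, and let $q(x)=(x^{p-1}-1)/p$ be the Fermat quotient of an integer $x$ prime to $p$. The letter $\ell$ always denotes a prime.

\begin{theorem}\label{principal}
For every positive integer $m$ prime to $p$,
\begin{equation}\label{A}
-\sum_{\substack{0<c<m\\(c,m)=1}}H_{\fl{pc/m}}
\equiv\varphi(m)q(m)+\sum_{\ell\mid m}\frac{\varphi(m)}{\ell-1}\,q(\ell)\pmod p.
\end{equation}
\end{theorem}

\begin{theorem}\label{quadratic}
With the notation and hypotheses of Theorem \ref{main},
\begin{equation}\label{B}
-p\sum_{0<c<d}\chi(c)H_{\fl{pc/d}}\equiv\chi(p)^{[N=1]}\,u_{p-\chi(p)}(a,N)\,bdh\pmod{p^2}.
\end{equation}
\end{theorem}

\begin{remark}
These two statements are not new. The first is an additive form of the square of \cite[(1.3)]{S2}, and the second is equivalent to \cite[(1.4)]{S2} and to Williams' congruence as quoted there. The division into two such parts, and the use of M\"obius inversion in the first, are Sun's. The method closest to ours is that of Granville and Sun \cite{GS}, who obtained the equivalent of \eqref{B} for prime $d$ by applying $p$-adic logarithms to the class number formula. For $d=p$ that idea already occurs in the work of Ankeny, Artin and Chowla \cite{AAC}; see also \cite{FM}. Our contribution is the short route to \eqref{sun}.
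\end{remark}

Section 2 contains the formula on which everything rests, and Section 3 derives the three theorems from it.

\section{On the sum $\sum_{0<c<m}H_{\fl{pc/m}}z^{pc}$ modulo $p$}

For $0\le n<p$ we have the familiar congruence (cf.\ \cite[p.~360]{Leh})
\begin{equation}\label{binom}
(-1)^n\binom{p-1}n=\prod_{0<k\le n}\Big(1-\frac pk\Big)\equiv1-pH_n\pmod{p^2}.
\end{equation}

Let $m$ be a positive integer prime to $p$. Put $\zeta=e^{2\pi i/m}$ and $R=\Z_{(p)}[\zeta]$, where $\Z_{(p)}$ is the ring of rationals with denominator prime to $p$. Congruences are taken in $R$. Between rational numbers they have their usual meaning, since $R\cap\Q=\Z_{(p)}$. The identity
\begin{equation}\label{prod}
\prod_{z^m=1,\ z\ne1}(1-z)=m
\end{equation}
shows that each of its factors $1-z$ is a unit of $R$.

The Fermat quotient has a standard extension to the units of $R$. Let $\sigma$ be the automorphism of $R$ with $\sigma(\zeta)=\zeta^p$. The binomial theorem and Fermat's little theorem give $x^p\equiv\sigma(x)\pmod p$ for all $x\in R$. So for a unit $x$ we may define $q(x)\in R$ by
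\begin{equation}\label{def}
x^p/\sigma(x)=1+p\,q(x).
\end{equation}
For integers this agrees with the earlier definition. The left side is multiplicative in $x$, so Eisenstein's rule still holds:
\begin{equation}\label{log}
q(xy)\equiv q(x)+q(y)\pmod p.
\end{equation}

\begin{theorem}\label{key}
If $z^m=1$ and $z\ne1$, then
\begin{equation}\label{keyeq}
\sum_{0<c<m}H_{\fl{pc/m}}\,z^{pc}\equiv m\,q(1-z)\pmod p.
\end{equation}
\end{theorem}

\begin{proof}
For $0<k<p$, the term $1/k$ occurs in $H_{\fl{pc/m}}$ exactly when $c\ge c_k:=\lceil km/p\rceil$, and $1\le c_k\le m$. The integer $j=pc_k-km$ is the least positive residue of $-km$ modulo $p$. Thus $j$ runs through $1,\dots,p-1$ as $k$ does, with $z^{pc_k}=z^j$ and $1/k\equiv-m/j\pmod p$. Summing the geometric series over $c_k\le c<m$, we get
\[
(1-z^p)\sum_{0<c<m}H_{\fl{pc/m}}\,z^{pc}
=\sum_{k=1}^{p-1}\frac{z^{pc_k}-1}k
\equiv-m\sum_{j=1}^{p-1}\frac{z^j}j\pmod p,
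\]
because $H_{p-1}\equiv0\pmod p$ (pair $k$ with $p-k$). Next, $\binom pj=\frac pj\binom{p-1}{j-1}$, so \eqref{def} and \eqref{binom} give
\[
(1-z^p)\,q(1-z)=\frac{(1-z)^p-(1-z^p)}p
=\sum_{j=1}^{p-1}\binom{p-1}{j-1}\frac{(-z)^j}j
\equiv-\sum_{j=1}^{p-1}\frac{z^j}j\pmod p.
\]
Compare the two displays and cancel the unit $1-z^p$.
\end{proof}

\begin{corollary}[Lerch \cite{Ler}]\label{lerch}
For every positive integer $m$ prime to $p$,
\[
-\sum_{0<c<m}H_{\fl{pc/m}}\equiv m\,q(m)\pmod p.
\]
\end{corollary}

\begin{proof}
Sum \eqref{keyeq} over all $z\ne1$ with $z^m=1$. On the left, $\sum_z z^{pc}=-1$ for each $c$. On the right, $\sum_z q(1-z)\equiv q(m)\pmod p$ by \eqref{prod} and \eqref{log}.
\end{proof}

\begin{remark}
Theorem \ref{key} is a counterpart modulo $p$ of Gauss's formula for the digamma function at rational points. The evaluation of $B_{p-1}(c/m)-B_{p-1}$ modulo $p$ in \cite{GS}, where $B_n(x)$ is the Bernoulli polynomial and $B_n=B_n(0)$, is closely related. The substitution $j=pc-km$ is classical and is also used in \cite[Corollary 2.1]{S2}. For the history of Lerch's formula see \cite{D}.
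\end{remark}

\section{Proofs of Theorems 1.1--1.3}

\begin{proof}[Proof of Theorem \ref{principal}]
Inclusion--exclusion, Corollary \ref{lerch} for the moduli $m/e$, and \eqref{log} give
\[
-\sum_{\substack{0<c<m\\(c,m)=1}}H_{\fl{pc/m}}
=-\sum_{e\mid m}\mu(e)\sum_{0<c<m/e}H_{\fl{pce/m}}
\equiv\sum_{e\mid m}\mu(e)\frac me\Big(q(m)-\sum_{\ell\mid e}q(\ell)\Big)\pmod p,
\]
as only squarefree $e$ contribute. The coefficient of $q(m)$ is $m\prod_{\ell\mid m}(1-1/\ell)=\varphi(m)$. The coefficient of $q(\ell)$ is the same product with its factor $1-1/\ell$ replaced by $1/\ell$, which is the integer $\varphi(m)/(\ell-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quadratic}]
Take $m=d$ in Section 2, so that $\zeta=e^{2\pi i/d}$. The symbol $\chi$ is an even primitive Dirichlet character modulo $d$. We quote two classical facts (see \cite[Chapter 5, \S\S2 and 4]{BS}), namely Gauss's evaluation
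\begin{equation}\label{gauss}
\sum_{0<t<d}\chi(t)\zeta^{tk}=\chi(k)\sqrt d\qquad(k\in\Z)
\end{equation}
and Dirichlet's class number formula
\begin{equation}\label{dirichlet}
\prod_{0<t<d}(1-\zeta^t)^{\chi(t)}=\prod_{0<t<d/2}\Big(\sin\frac{\pi t}d\Big)^{2\chi(t)}=\ve^{-2h}.
\end{equation}
(The first equality pairs $t$ with $d-t$ and uses $\sum_{0<t<d/2}\chi(t)=0$.) The cases $k=1$ and $k=p$ of \eqref{gauss} show that $\sqrt d\in R$ and $\sigma(\sqrt d)=\chi(p)\sqrt d$. Since $p\nmid 2d$, the numbers $\sqrt d$, $\ve$ and $\bar\ve=(a-b\sqrt d)/2=N/\ve$ are units of $R$.

Put $z=\zeta^t$ in \eqref{keyeq}, multiply by $\chi(t)$, and sum over $0<t<d$. By \eqref{gauss} on the left, and by \eqref{dirichlet} and \eqref{log} on the right,
\begin{equation}\label{twist}
\chi(p)\sqrt d\sum_{0<c<d}\chi(c)H_{\fl{pc/d}}\equiv-2dh\,q(\ve)\pmod p.
\end{equation}

It remains to find $q(\ve)$. Set $n=p-\chi(p)$ and $\delta=\chi(p)^{[N=-1]}$. We have $\sigma(\ve)=\ve$ if $\chi(p)=1$, and $\sigma(\ve)=N/\ve$ if $\chi(p)=-1$. In both cases \eqref{def} reads $\delta\ve^n=1+p\,q(\ve)$. As $n$ is even, taking inverses gives $\delta\bar\ve^{\,n}\equiv1-p\,q(\ve)\pmod{p^2}$. Hence
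\[
2p\,q(\ve)\equiv\delta(\ve^n-\bar\ve^{\,n})=\delta\,u_n(a,N)\,b\sqrt d\pmod{p^2}.
\]
Multiply \eqref{twist} by $-p\chi(p)/\sqrt d$ and insert this value. Since $\chi(p)\delta=\chi(p)^{[N=1]}$, the result is \eqref{B}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\chi$ is even and $d>2$, the integers $0<c<d$ with $\chi(c)=\rho$ fall into pairs $\{c,d-c\}$. For each pair, $\fl{pc/d}+\fl{p(d-c)/d}=p-1$ is even. So the signs in \eqref{binom} cancel, and modulo $p^2$ we have
\begin{align*}
\prod_{\substack{0<c<d\\ \chi(c)=\rho}}\binom{p-1}{\fl{pc/d}}
&\equiv1-p\sum_{\substack{0<c<d\\ \chi(c)=\rho}}H_{\fl{pc/d}}\\
&=1-\frac p2\sum_{\substack{0<c<d\\(c,d)=1}}H_{\fl{pc/d}}-\frac{\rho p}2\sum_{0<c<d}\chi(c)H_{\fl{pc/d}}.
\end{align*}
By \eqref{A} and the congruence $q(d)\equiv\alpha q(2)+\sum_iq(p_i)\pmod p$, the middle term is congruent modulo $p^2$ to
\[
\frac{\varphi(d)}2\bigg((\alpha+[\alpha>0])\,p\,q(2)+\sum_{i=1}^r\frac{p_i}{p_i-1}\,p\,q(p_i)\bigg).
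\]
This is the middle term of \eqref{sun}, because $p\,q(\ell)=\ell^{p-1}-1$. By \eqref{B}, the last term is congruent to the last term of \eqref{sun}.
\end{proof}

\end{document}
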